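\documentclass{amsart}

\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IH}{\mathbb H}
\newcommand{\IF}{\mathbb F}
\newcommand{\bU}{\mathbf U}
\newcommand{\bE}{\mathbf E}
\newcommand{\bA}{\mathbf A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Fano}{Fano}
\DeclareMathOperator{\Cub}{Cub}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\vol}{vol}

\title{Cubic fourfolds with isomorphic varieties of lines}
\author{Claude}
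\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J42 (14J70, 14C34, 11E12)}
\keywords{Cubic fourfold, variety of lines, transcendental lattice, mass formula}

\begin{document}

\begin{abstract}
We count the smooth cubic fourfolds whose variety of lines is isomorphic to a given hyperkähler fourfold. The maximal number is six in Picard rank \(2\), and there is no bound in any Picard rank from \(3\) to \(21\). From rank \(13\) on, almost all cubic fourfolds with a given transcendental lattice of large discriminant have the same variety of lines.
\end{abstract}

\maketitle

\section{Introduction}

A smooth complex cubic hypersurface \(X\) of dimension at least \(3\) is determined by its variety of lines \(F(X)\) together with the Plücker polarization (see \cite{Charles} and \cite[Ch.~2]{Huybrechts.cubics}). The polarization can be read off from the canonical bundle of \(F(X)\), except in dimension \(4\), where \(F(X)\) is a hyperkähler fourfold by a theorem of Beauville and Donagi~\cite{BD}.

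For a smooth cubic fourfold \(X\), let \(\Fano(X)\) be the set of isomorphism classes of smooth cubic fourfolds \(X'\) such that \(F(X') \cong F(X)\) as abstract varieties. This set is finite, and we refer to \(|{\Fano(X)}|\) as the \emph{Fano number} of \(X\). It is contained in the set \(\Cub(T_X)\) of smooth cubic fourfolds whose transcendental lattice is Hodge isometric to the transcendental lattice \(T_X\) of \(X\). We write \(\rho\) for the Picard rank of \(F(X)\), which is also the rank of \(H^{2,2}(X,\IZ)\), so \(1 \leq \rho \leq 21\).

Most earlier work concerns coarser equivalence relations. Fourier--Mukai partners of cubic fourfolds were counted by Pertusi~\cite{Pertusi}, by Fan and Lai~\cite{Fan.Lai}, and by Böhning, Graf von Bothmer and Marquand~\cite{BBM}. Brooke, Frei and Marquand~\cite{BFM} studied non-isomorphic cubics with birational varieties of lines. The recent report \cite{Report} shows that for \(\rho \geq 13\) two cubics are Fourier--Mukai partners if and only if their varieties of lines are birational, and that this is false for \(\rho = 12\). As for biregular isomorphisms, Debarre and Macrì~\cite{DM} found unexpected ones between hyperkähler fourfolds of Picard rank \(2\), and \cite{Report} contains distinct cubics with \(\rho = 2\) and isomorphic varieties of lines. As far as we know, it has remained open whether Fano numbers are bounded.

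In this paper we determine how far \(F(X)\) can be from determining \(X\). The answer depends on \(\rho\) as follows.

If \(\rho = 1\), the Fano number is \(1\). If \(\rho = 2\), it is at most \(6\), and the value \(6\) is attained in discriminant \(108\) (Theorem~\ref{thm:rank2}). For each \(\rho \in \{3,\ldots,21\}\), on the other hand, the Fano number is unbounded (Theorem~\ref{thm:unbounded}).

Our main result is that for \(\rho \geq 13\) the variety of lines usually remembers nothing but the transcendental lattice (Theorem~\ref{thm:main}). Put \(d = |{\det(T_X)}|\). For every \(\varepsilon > 0\) there is a constant \(C\), depending only on \(\varepsilon\), such that
\begin{equation} \label{eq:intro}
    \max_{X' \in \Cub(T_X)} \frac{|{\Fano(X')}|}{|{\Cub(T_X)}|} \geq 1 - C d^{-1/2+\varepsilon},
\end{equation}
while \(|{\Cub(T_X)}|\) tends to infinity with \(d\). For instance, for every large prime \(d \equiv 3 \bmod 4\) there is a hyperkähler fourfold of Picard rank \(21\) which is the variety of lines of about \(d^{19/2}\) cubic fourfolds (Corollary~\ref{cor:rank21}). The bound \(\rho \geq 13\) cannot be lowered: for \(\rho = 12\) the left side of \eqref{eq:intro} takes arbitrarily small values (Proposition~\ref{prop:rank12}).

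We count by gluing lattices along their discriminant forms, a method used by Hosono, Lian, Oguiso and Yau~\cite{HLOY} for Fourier--Mukai partners of K3 surfaces, and by Ohashi~\cite{Ohashi} and Shimada and Veniani~\cite{SV} for Enriques quotients. In our situation gluing only detects the birational class of \(F(X)\). To obtain isomorphisms, one must show that different Plücker classes lie in equivalent chambers of an infinite arrangement of walls. We do so by combining Siegel's mass formula, which shows that a typical Plücker class sees few walls, with the spectral gap of congruence hyperbolic orbifolds. The use of a spectral gap to equidistribute large spheres is classical in lattice point counting (cf.~\cite{Lax.Phillips}).

\section{Preliminary results}

We fix notation on lattices in Section~\ref{sec:lattices} and translate the problem into lattice theory in Section~\ref{sec:Plucker}. In Section~\ref{sec:weights} we compute averages over all Plücker classes. Section~\ref{sec:hyperbolic} contains the two facts that we need about hyperbolic orbifolds.

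The symbol \(\varepsilon\) denotes an arbitrary positive number. The constants implied by \(\ll\), \(\gg\) and \(\asymp\) depend at most on \(\varepsilon\). All our lattices have rank at most \(23\), so by Minkowski's theorem any finite group of isometries has order \(\ll 1\).

\subsection{Lattices} \label{sec:lattices}

All lattices are even and nondegenerate. We write \(L^\sharp = L^\vee/L\) for the discriminant form of \(L\), \(\ell(L^\sharp)\) for its minimal number of generators, and \(L(m)\) for \(L\) with the form multiplied by \(m\). The hyperbolic plane is \(\bU\), the root lattices \(\bA_2\) and \(\bE_8\) are negative definite, and \([m]\) has a generator of square \(m\). The genus of \(L\) is determined by its signature and by \(L^\sharp\). Overlattices of \(L\) correspond to isotropic subgroups of \(L^\sharp\). We use two results of Nikulin \cite[Thms.~1.14.2 and 1.12.4]{Nikulin}.
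\begin{itemize}
    \item[(N1)] If \(L\) is indefinite, \(\rank(L) \geq 3\) and \(\rank(L) \geq \ell(L^\sharp) + 2\), then \(L\) is unique in its genus and \(\OO(L) \to \OO(L^\sharp)\) is surjective.
    \item[(N2)] A lattice of signature \((t_+,t_-)\) embeds primitively into an indefinite unimodular lattice of signature \((l_+,l_-)\) whenever \(t_\pm \leq l_\pm\) and \(2(t_+ + t_-) \leq l_+ + l_-\).
\end{itemize}

Let \(K\) be positive definite of rank \(n \geq 5\), and let \(r(K,m)\) be the number of \(x \in K\) with \(x^2 = 2m\). With sums running over the classes \(K'\) in the genus of \(K\), put
\[
    \mass(K) \coloneqq \sum \frac{1}{|{\OO(K')}|}, \qquad
    \bar r(K,m) \coloneqq \frac{1}{\mass(K)} \sum \frac{r(K',m)}{|{\OO(K')}|}.
\]
Siegel's formula (see \cite[§6.8]{Kitaoka}) states that for \(m \geq 1\)
\begin{equation} \label{eq:Siegel}
    \bar r(K,m) = c_n \frac{m^{n/2-1}}{\sqrt{\det(K)}} \prod_p \delta_p(m),
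\end{equation}
where \(c_n\) depends only on \(n\) and
\[
    \delta_p(m) \coloneqq \lim_{j \to \infty} p^{j(1-n)} \, |\{x \in K/p^jK : x^2/2 \equiv m \bmod p^j\}|.
\]

\subsection{Plücker classes} \label{sec:Plucker}

Put \(\Lambda \coloneqq \bU^3 \oplus \bE_8^2 \oplus [-2]\). The vectors \(g \in \Lambda\) with \(g^2 = 6\) and \(g \cdot \Lambda = 2\IZ\) form one orbit under \(\OO(\Lambda)\) by Eichler's criterion. Fix such a vector \(g_0\). Then
\[
    \Lambda_0 \coloneqq g_0^\perp \cong \bU^2 \oplus \bE_8^2 \oplus \bA_2,
\]
and \(\Lambda\) is one of the two overlattices of index \(3\) of \(\IZ g_0 \oplus \Lambda_0\). The two are exchanged by changing the sign on \(\Lambda_0\).

By a \emph{period} we mean a Hodge structure \(H\) on \(\Lambda\) of K3 type for which \(g_0\) has type \((1,1)\). To a period we attach the following data.
\begin{itemize}
    \item The lattice \(N\) of integral \((1,1)\)-classes, of signature \((1,\rho-1)\), the transcendental lattice \(T \coloneqq N^\perp\), and \(d \coloneqq |{\det(T)}|\).
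    \item The component \(\cC\) of \(\{x \in N \otimes \IR : x^2 > 0\}\) containing \(g_0\), and its stabilizer \(\OO^+(N) \subset \OO(N)\).
    \item The set \(\cG \coloneqq \{g \in N \cap \cC : g^2 = 6,\ g \cdot \Lambda = 2\IZ\}\).
    \item The group \(\Gamma \subset \OO^+(N)\) of isometries which extend to Hodge isometries of \(H\), and the group \(\Gamma_0 \subset \OO^+(N)\) of those acting as \(\pm 1\) on \(N^\sharp\).
    \item The \emph{wall vectors}, namely the \(r \in N\) with \(r^2 = -2\), or with \(r^2 = -10\) and \(r \cdot \Lambda = 2\IZ\). The \emph{walls} \(r^\perp\) are locally finite in \(\cC\), and the connected components of their complement are the \emph{chambers}.
\end{itemize}
Every primitive sublattice of \(\Lambda_0\) of signature \((2,21-\rho)\) is the transcendental lattice of some period, as one sees by choosing the line \(H^{2,0}\) in it very generally.

We need the following results about smooth cubic fourfolds \(X\) and \(X'\).
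\begin{itemize}
    \item[(F1)] The lattice \(H^2(F(X),\IZ)\) with the Plücker class \(g_X\) is isometric to \((\Lambda,g_0)\). Up to sign and Tate twist, \(g_X^\perp\) is Hodge isometric to the primitive cohomology of \(X\)~\cite{BD}. We identify \(T_X\) with the transcendental lattice of \(F(X)\).
    \item[(F2)] One has \(X \cong X'\) if and only if \(g_X^\perp\) and \(g_{X'}^\perp\) are Hodge isometric~\cite{Voisin}.
    \item[(F3)] A Hodge structure of K3 type on \(\Lambda_0\) is Hodge isometric to some \(g_X^\perp\), unless it has an integral \((1,1)\)-class \(v\) with \(v^2 = -2\), or with \(v^2 = -6\) and \(v \cdot \Lambda_0 = 3\IZ\)~\cite{Laza,Looijenga}.
    \item[(F4)] The ample cone of \(F(X)\) is a chamber (see \cite[Thm.~5.1]{DM}). A Hodge isometry \(H^2(F(X),\IZ) \to H^2(F(X'),\IZ)\) which sends an ample class to an ample class is induced by an isomorphism (\cite{Verbitsky} and \cite[Thm.~1.3 and §9]{Markman}).
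\end{itemize}

\begin{lemma} \label{lem:discriminant}
For any period, let \(\xi \in N^\sharp\) be the class of \(g_0/2\).
\begin{enumerate}
    \item There is an orthogonal decomposition \(N^\sharp = A \oplus \langle \xi \rangle\), and \(\Lambda\) is the overlattice of \(N \oplus T\) given by the graph of an isometry \(T^\sharp(-1) \to A\). In particular, \(|{\det(N)}| = 2d\).
    \item A vector \(g \in N \cap \cC\) of square \(6\) lies in \(\cG\) if and only if \(g \equiv g_0 \bmod 2N\).
    \item The group \(\Gamma_0\) is a subgroup of \(\Gamma\) of index at most \(66\), and \(\Gamma_0 = \Gamma\) if \(\rho\) is even.
\end{enumerate}
\end{lemma}
\begin{proof}
We have \(\Lambda^\vee = \Lambda + \IZ g_0/2\). The restriction \(\Lambda^\vee \to T^\vee\) is surjective and kills \(g_0\), so \(\Lambda \to T^\vee\) is surjective. Hence \(\Lambda/(N \oplus T)\) is the graph of an isometry from \(T^\sharp(-1)\) onto a subgroup \(A \subset N^\sharp\). Comparing determinants gives \(|N^\sharp| = 2d\). The element \(\xi\) is nonzero and orthogonal to the nondegenerate subgroup \(A\), which proves (1).

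The condition \(g \cdot \Lambda = 2\IZ\) says that \(g/2\) is the nonzero element of \(\Lambda^\sharp\). As \(N\) is primitive, (2) follows.

Elements of \(\Gamma\) fix \(\xi\) by (2). Thus, by (1), \(\Gamma_0\) consists exactly of the elements of \(\OO^+(N)\) which extend to \(\Lambda\) by \(\pm 1\) on \(T\). The Hodge isometries of \(T\) form a cyclic group whose order \(e\) satisfies \(\varphi(e) \mid \rank(T) = 23 - \rho\) (see \cite[Cors.~3.3.4 and 3.3.5]{Huybrechts.K3}). So \(e \leq 66\), and \(e = 2\) if \(\rho\) is even.
\end{proof}

\begin{definition}
A vector \(g \in \cG\) is a \emph{Plücker class} if there are a smooth cubic fourfold \(X_g\) and a Hodge isometry \(H^2(F(X_g),\IZ) \to H\) sending \(g_{X_g}\) to \(g\).
\end{definition}

\begin{lemma} \label{lem:dictionary}
Let \(g,g' \in \cG\).
\begin{enumerate}
    \item If no wall vector \(r\) satisfies \(|r \cdot g| \leq 2\), then \(g\) is a Plücker class.
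    \item If \(g,g'\) are Plücker classes, then \(X_g \cong X_{g'}\) if and only if \(g' \in \Gamma g\).
    \item If \(g,g'\) are Plücker classes, then \(F(X_g) \cong F(X_{g'})\) if and only if the chambers containing \(g\) and \(g'\) lie in one \(\Gamma\)-orbit.
    \item If \(g\) is a Plücker class, then every member of \(\Fano(X_g)\) has the form \(X_{g''}\) for a Plücker class \(g'' \in \cG\).
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that \(v \in N\) is orthogonal to \(g\), has square \(-6\) and divisibility \(3\) in \(g^\perp \subset \Lambda\). After changing the sign of \(v\) if necessary, \(f \coloneqq (g+v)/3\) lies in \(N\). Then \(r \coloneqq g - 2f\) satisfies \(r^2 = -2\) and \(r \cdot g = 2\). So under the hypothesis of (1), (F3) gives a Hodge isometry \(g_X^\perp \to g^\perp\). Either this isometry or its negative extends to the overlattices by \(g_X \mapsto g\). This proves (1).

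An isomorphism of varieties of lines induces a Hodge isometry which matches the ample cones, and also the Plücker classes if it comes from an isomorphism of cubics. This gives (4) and one implication in each of (2) and (3). The other implications are (F2) and (F4).
\end{proof}

\subsection{Weights} \label{sec:weights}

Put \(n \coloneqq \rho - 1\). For \(g \in \cG\), consider the positive definite lattice of rank \(n\)
\[
    K_g \coloneqq (g^\perp \cap N)(-1).
\]
Since \(g \cdot N\) is \(2\IZ\) or \(6\IZ\), the lattice \(\IZ g \oplus K_g(-1)\) has index \(3\) or \(1\) in \(N\). Accordingly,
\begin{equation} \label{eq:detK}
    \det(K_g) = 3d \quad \text{or} \quad \det(K_g) = d/3.
\end{equation}
This leaves finitely many possibilities for \(K_g\) and for the overlattice, so \(\cG/{\OO^+(N)}\) is finite. Hence \(\cG/\Gamma_0\) is finite, and so are Fano numbers.

Let \(\Gamma_{0,g}\) be the stabilizer of \(g\) in \(\Gamma_0\), which is a finite group. We define the \emph{weight} of a \(\Gamma_0\)-invariant subset \(S \subset \cC\) and the \emph{mean} of a \(\Gamma_0\)-invariant function \(\phi\) on \(\cG\) by
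\[
    w(S) \coloneqq \sum_{g \in (S \cap \cG)/\Gamma_0} \frac{1}{|\Gamma_{0,g}|}, \qquad
    w \coloneqq w(\cG), \qquad
    \langle \phi \rangle \coloneqq \frac 1w \sum_{g \in \cG/\Gamma_0} \frac{\phi(g)}{|\Gamma_{0,g}|}.
\]
For the rest of this section we assume that
\begin{equation} \label{eq:hypothesis}
    \rho \geq 6 \quad \text{and} \quad \ell(T^\sharp) \leq \rho - 3.
\end{equation}
Since \(\rank(T) = 23 - \rho\), \emph{this is automatic if \(\rho \geq 13\)}. By Lemma~\ref{lem:discriminant}, it implies that (N1) applies to \(N\).

The first part of the next lemma is the lattice argument behind \cite[Thm.~11]{Report}.

\begin{lemma} \label{lem:gluing}
Assume \eqref{eq:hypothesis}.
\begin{enumerate}
    \item Every member of \(\Cub(T)\) has the form \(X_g\) for a Plücker class \(g \in \cG\).
    \item For every positive definite lattice \(K\) of rank \(n\),
    \[
        w(\{g \in \cG : K_g \cong K\}) = \frac{c(K)}{|{\OO(K)}|},
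    \]
    where the integer \(c(K) \geq 0\) depends only on the genus of \(K\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(X' \in \Cub(T)\), and let \(N'\) be the Néron--Severi lattice of \(F(X')\). By Lemma~\ref{lem:discriminant}(1), a Hodge isometry \(T_{X'} \to T\) induces an isometry \(N'^\sharp \to N^\sharp\) compatible with the gluings. By (N1), it lifts to an isometry \(N' \to N\). We obtain a Hodge isometry \(H^2(F(X'),\IZ) \to H\), and after a change of sign it sends \(g_{X'}\) into \(\cC\). This proves (1).

For (2), let \(h\) be a generator of \([6]\). Let \(D\) be the set of pairs \((N',\{\pm\mu\})\) of the following kind: \(N'\) is an overlattice of \([6] \oplus K(-1)\) in which \(K(-1)\) is primitive and \(h/2 \in N'^\vee\), and \(\mu \colon N'^\sharp \to N^\sharp\) is an isometry with \(\mu(h/2) = \xi\). These data can be described in terms of \(K^\sharp\) alone, so \(c(K) \coloneqq |D|\) depends only on the genus.

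By (N1), each pair is induced by an isometry \(N' \to N\) sending \(h\) into \(\cC\), and this isometry is unique up to \(\Gamma_0\). The image \(g\) of \(h\) lies in \(\cG\) by Lemma~\ref{lem:discriminant}(2), and \(K_g \cong K\). Conversely, a vector \(g \in \cG\) with an isometry \(K \to K_g\) defines an element of \(D\). We get a bijection between \(D/{\OO(K)}\) and the \(\Gamma_0\)-orbits of vectors \(g\) with \(K_g \cong K\), and corresponding stabilizers are isomorphic. The claim now follows from the orbit--stabilizer formula.
\end{proof}

For \(g \in \cG\) and \(k \in \IZ\), let \(\nu_k(g)\) be the number of wall vectors \(r\) with \(r \cdot g = k\).

\begin{lemma} \label{lem:average}
Assume \eqref{eq:hypothesis}. For \(g \in \cG\), \(m \geq 1\) and \(k \in \IZ\) we have
\[
    \bar r(K_g,m) \ll m^{n/2-1} d^{-1/2+\varepsilon}, \qquad
    \langle \nu_k \rangle \ll (1+|k|)^{n-2} d^{-1/2+\varepsilon}.
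\]
\end{lemma}
\begin{proof}
Put \(K \coloneqq K_g\). For a prime \(p\), let \(e_1 \leq \ldots \leq e_n\) be the \(p\)-adic valuations of the elementary divisors of a Gram matrix of \(K\).

If \(p \neq 3\), the lattices \(N\) and \([6] \oplus K(-1)\) agree over \(\IZ_p\). By Lemma~\ref{lem:discriminant}(1), the \(p\)-parts of \(K^\sharp\) and \(T^\sharp\) are then isomorphic groups. Their length is at most \(n-2\), so \(e_1 = e_2 = 0\). If \(p = 3\), the Gram matrix of \(N\) has rank at least \(3\) modulo \(3\). Since \(3N \subset [6] \oplus K(-1)\), the Gram matrix of the latter lattice has a \(3 \times 3\) minor of valuation at most \(6\). Hence \(e_1 + e_2 \leq 6\).

Write \(\mathbf e(t) \coloneqq \exp(2\pi i t)\). By orthogonality of characters,
\[
    \delta_p(m) = \sum_{j \geq 0} \ \sum_{a \in (\IZ/p^j\IZ)^\times} G_j(a) \, \mathbf e\Big({-\frac{am}{p^j}}\Big), \qquad
    G_j(a) \coloneqq p^{-jn} \sum_{x \in K/p^jK} \mathbf e\Big(\frac{a x^2}{2p^j}\Big).
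\]
Expand \(|G_j(a)|^2\) as a sum over pairs \((x+z,x)\) and sum over \(x\) first. This gives
\[
    |G_j(a)|^2 \leq p^{-jn} \, |\{z \in K/p^jK : z \cdot K \subset p^j\IZ\}| = \prod_{i=1}^n p^{-\max(j-e_i,0)}.
\]
As \(n - 2 \geq 3\), we obtain
\[
    \delta_p(m) \leq 1 + p^{(e_1+e_2)/2} \sum_{j \geq 1} p^{-\frac32 \max(j-e_n,0)} \leq 1 + p^{(e_1+e_2)/2} \big(e_n + 2p^{-3/2}\big).
\]
Therefore \(\prod_p \delta_p(m) \ll \prod_{p \mid \det(K)} (v_p(\det(K)) + 2) \ll d^\varepsilon\). The first estimate follows from \eqref{eq:Siegel} and \eqref{eq:detK}.

A wall vector \(r\) with \(r \cdot g = k\) is determined by \(6r - kg\), which is a vector of square \(6k^2 + 72\) or \(6k^2 + 360\) in \(K_g\). Thus
\[
    \nu_k(g) \leq r(K_g,3k^2+36) + r(K_g,3k^2+180).
\]
By Lemma~\ref{lem:gluing}(2), the mean of \(g \mapsto r(K_g,m)\) is a convex combination of the numbers \(\bar r(K_g,m)\). This yields the second estimate.
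\end{proof}

\begin{lemma} \label{lem:weight}
Assume \eqref{eq:hypothesis}. Then \(w \gg d^{1/n - \varepsilon}\). If \(d > 3\) is prime, then \(w \asymp d^{(n-1)/2}\).
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gluing}(2), \(w = \sum c(K) \mass(K)\), with one term for each genus. Take \(K = K_{g_0}\). By Hermite's bound, \(r(K,m) > 0\) for some \(1 \leq m \ll d^{1/n}\). By Lemma~\ref{lem:average},
\[
    \frac{1}{w} \leq \frac{1}{\mass(K)} \ll \bar r(K,m) \ll d^{-1/n+\varepsilon}.
\]

If \(d > 3\) is prime, every lattice \(K\) with \(c(K) > 0\) has determinant \(3d\). The number of such genera and the integers \(c(K)\) are bounded. In the mass formula~\cite{Conway.Sloane} for \(K\), the local factor at \(d\) is \(\asymp d^{(n-1)/2}\), because the Jordan constituents have ranks \(n-1\) and \(1\). The product of all other factors is \(\asymp 1\).
\end{proof}

\subsection{Hyperbolic orbifolds} \label{sec:hyperbolic}

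The set \(\IH \coloneqq \cC/\IR_{>0}\) is a hyperbolic space of dimension \(n\), on which \(\Gamma_0\) acts faithfully. Put \(M \coloneqq \Gamma_0 \backslash \IH\) and \(V \coloneqq \vol(M)\). For \(R \geq 1\), let \(A_R\) be the operator which averages a function over spheres of radius \(R\) in \(\IH\). It is self-adjoint on \(L^2(M)\).

\begin{lemma} \label{lem:hyperbolic}
Assume \eqref{eq:hypothesis}.
\begin{enumerate}
    \item There is an absolute constant \(b\) with \(V \leq (2d)^b\).
    \item For \(\phi \in L^2(M)\) we have \(\| A_R \phi - V^{-1} \int_M \phi \, \|_2 \ll e^{-R/2} \|\phi\|_2\).
\end{enumerate}
\end{lemma}
\begin{proof}
By Siegel's volume formula (see \cite{GHS}), the covolume of \(\OO^+(N)\) is
\[
    \ll |{\det(N)}|^{(\rho+1)/2} \prod_p \alpha_p(N)^{-1},
\]
where the \(\alpha_p(N)\) are the local densities of \(N\). Their explicit values \cite[Thm.~5.6.3]{Kitaoka} show that \(\alpha_p(N) \gg 1\) for all \(p\), and that \(\alpha_p(N) = 1 + O(p^{-2})\) for \(p \nmid 2d\). Moreover, \([\OO^+(N):\Gamma_0] \leq |{\OO(N^\sharp)}| \leq (2d)^\rho\). This proves (1).

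Burger and Sarnak \cite[Cor.~1.3]{Burger.Sarnak} proved the following for a rational quadratic form of signature \((1,n)\), \(n \geq 3\). On the quotient of \(\IH\) by any congruence subgroup, the nonzero spectrum of the Laplacian is at least \((2n-3)/4\). As \(\Gamma_0\) contains a congruence subgroup, the same holds on \(M\). Write a point of the nonzero spectrum as \(s(n-1-s)\), so that \(1/2 \leq \operatorname{Re}(s) \leq (n-1)/2\). There \(A_R\) acts by the spherical function \(\Phi_s(R)\), and \(|\Phi_s(R)| \leq \Phi_{1/2}(R) \ll e^{-R/2}\). This proves (2).
\end{proof}

\section{Fano numbers}

We treat the ranks \(\rho \leq 2\) in Section~\ref{sec:small} and the ranks \(\rho \geq 13\) in Section~\ref{sec:large}. In Section~\ref{sec:intermediate} we show that in between the Fano number is still unbounded, but that \eqref{eq:intro} fails already for \(\rho = 12\).

\subsection{Rank at most 2} \label{sec:small}

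If \(\rho = 1\), then \(\cG = \{g_0\}\) and the Fano number is \(1\).

\begin{theorem} \label{thm:rank2}
If \(\rho = 2\), then \(|{\Fano(X)}| \leq 6\), with equality if \(|{\det(T_X)}| = 108\). Cubic fourfolds of this kind exist.
\end{theorem}
\begin{proof}
Consider the period of \(F(X)\). By Lemmas~\ref{lem:discriminant} and \ref{lem:dictionary}, \(\Gamma = \Gamma_0\) and \(|{\Fano(X)}| \leq |\cG/\Gamma_0|\). Any \(g \in \cG\) belongs to a basis \(g,\tau\) of \(N\) with \(g \cdot \tau \in \{0,2\}\). As \(\det(N) = -2d\), the Gram matrix is
\[
    \begin{pmatrix} 6 & 0 \\ 0 & -d/3 \end{pmatrix} \text{ if } 3 \mid d, \qquad
    \begin{pmatrix} 6 & 2 \\ 2 & (2-d)/3 \end{pmatrix} \text{ if } 3 \nmid d.
\]
It does not depend on \(g\), so the stabilizer \(G \subset \OO^+(N)\) of \(\xi\) acts transitively on \(\cG\).

Suppose that \(9 \nmid d\). The entries of the Gram matrix have greatest common divisor \(2\), so \(N^\sharp \cong \IZ/2\IZ \oplus \IZ/d\IZ\). Hence \(A = \xi^\perp\) is cyclic and \(\OO(A)\) is an elementary abelian \(2\)-group. The group \(G\) is a discrete group of isometries of a line, so it is generated by two elements. Its image in \(\OO(A)\) has order at most \(4\), and the kernel lies in \(\Gamma_0\). Thus \(|\cG/\Gamma_0| \leq 4\).

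Suppose now that \(9 \mid d\). Since \(N\) is even, \(d = 18m\) with \(m \in \IZ\), and \(N = \IZ g_0 \oplus \IZ\tau \cong [6] \oplus [-6m]\). Identify \(xg_0 + y\tau\) with \(x + yt \in \IZ[t]/(t^2-m)\). Then
\[
    \cG = \{x + yt : x^2 - my^2 = 1,\ x > 0,\ y \text{ even}\}
\]
is a cyclic group, possibly trivial. Let \(u\) be a generator and write \(u^j = x_j + y_jt\). Multiplication by \(u^j\) sends \(g_0 \mapsto x_jg_0 + y_j\tau\) and \(\tau \mapsto my_jg_0 + x_j\tau\). It lies in \(\Gamma_0\) if and only if
\begin{equation} \label{eq:Pell}
    y_j \equiv 0 \bmod 6 \quad \text{and} \quad x_j \equiv \pm 1 \bmod 6m.
\end{equation}
Note that \(x_{2j} = 1 + 2my_j^2\) and \(y_{2j} = 2x_jy_j\). If \(3 \nmid m\), the elements of norm \(1\) in \(\IF_3[t]/(t^2-m)\) form a group of order \(2\) or \(4\), so \eqref{eq:Pell} holds for \(j = 4\). If \(3 \mid m\), then \(3\) divides \(y_3 = 3x_1^2y_1 + my_1^3\), so \eqref{eq:Pell} holds for \(j = 6\). In both cases \(|\cG/\Gamma_0| \leq 6\).

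Finally, take \(d = 108\), that is, \(m = 6\). A period with this lattice \(N\) exists, as we can choose \(\tau\) primitive in a summand \(\bU\) of \(\Lambda_0\). All squares in \(N\) are divisible by \(3\), so there are no walls. By Lemma~\ref{lem:dictionary}, every \(g \in \cG\) is a Plücker class and \(|{\Fano(X_g)}| = |\cG/\Gamma_0|\).

Here \(u = 5 + 2t\), and \(\OO^+(N)\) is generated by \(u\) and the reflection \(\tau \mapsto -\tau\). An element of determinant \(-1\) has diagonal entries \(x_j\) and \(-x_j\), so it cannot act as \(\pm 1\) on \(N^\sharp\). Moreover, \(3 \mid y_j\) if and only if \(3 \mid j\), and \(x_3 = 485 \equiv 17 \bmod 36\). Hence \(\Gamma_0\) is generated by \(u^6\) and has six orbits.
\end{proof}

\subsection{Rank at least 13} \label{sec:large}

Fix a period satisfying \eqref{eq:hypothesis}. We regard elements of \(\cG\), walls and chambers as lying in \(\IH\).

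Let \(B_g \subset \IH\) be the ball of radius \(1/4\) around \(g \in \cG\), and let \(v_0\) be its volume. These balls are disjoint: for \(g \neq g'\), the hyperbolic cosine of the distance is \(g \cdot g'/6 \geq 7/6 > \cosh(1/2)\).

For \(y \in B_g\), consider the proportion of the sphere of radius \(R\) around \(y\) which lies outside the chamber containing \(g\). Let \(\sigma_R(g)\) be the supremum of this proportion over \(y \in B_g\). If \(g\) lies on a wall, put \(\sigma_R(g) \coloneqq 1\).

\begin{lemma} \label{lem:shadow}
For \(R \geq 1\) we have \(\langle \sigma_R \rangle \ll R \, d^{-1/2+\varepsilon}\).
\end{lemma}
\begin{proof}
Let \(r\) be a wall vector and \(k \coloneqq r \cdot g\). The distance \(t\) from \(g\) to \(r^\perp\) satisfies \(\sinh(t) = |k|/\sqrt{6|r^2|}\), so \(\cosh(t) \asymp 1 + |k|\). We claim that
\begin{equation} \label{eq:shadow}
    \sigma_R(g) \ll \sum_{|k| \leq 8e^R} \nu_k(g) (1+|k|)^{1-n}.
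\end{equation}
If a wall meets \(B_g\), the right side is \(\gg 1\) and there is nothing to prove.

Otherwise, any \(y \in B_g\) lies in the chamber of \(g\). A point at distance \(R\) from \(y\) lies outside this chamber only if the segment joining it to \(y\) meets a wall. For such a wall \(t \leq R + 1/4\), hence \(|k| \leq 8e^R\). If the wall has distance \(t'\) from \(y\), the rays from \(y\) which meet it form a spherical cap of angular radius \(\theta\), where \(\sin(\theta) = 1/\cosh(t')\). Since \(|t - t'| \leq 1/4\), the cap has measure \(\ll (1+|k|)^{1-n}\). This proves \eqref{eq:shadow}.

Taking means and applying Lemma~\ref{lem:average}, we get
\[
    \langle \sigma_R \rangle \ll d^{-1/2+\varepsilon} \sum_{|k| \leq 8e^R} \frac{1}{1+|k|} \ll R \, d^{-1/2+\varepsilon}. \qedhere
\]
\end{proof}

\begin{proposition} \label{prop:chamber}
There is a chamber whose \(\Gamma_0\)-translates have a union \(\Omega\) with
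\[
    w(\cG \setminus \Omega) \ll d^{-1/2+\varepsilon} w.
\]
\end{proposition}
\begin{proof}
We may assume that \(d\) is large. Let \(\Omega\) be any \(\Gamma_0\)-invariant union of chambers with \(w(\Omega) > 0\), and let \(Z \subset M\) be the complement of its image. Let \(\phi\) be the indicator function of the union of the balls \(B_g\) with \(g \in \cG \cap \Omega\), seen as a function on \(M\). Then
\[
    \int_M \phi = \|\phi\|_2^2 = v_0 w(\Omega).
\]
Since \(A_R\) is self-adjoint, the definition of \(\sigma_R\) gives
\[
    \int_Z A_R\phi = \int_M \phi \cdot A_R \mathbf 1_Z \leq v_0 w \langle \sigma_R \rangle.
\]
By Lemma~\ref{lem:hyperbolic}(2) and the Cauchy--Schwarz inequality, there is an absolute constant \(C\) such that
\[
    \int_Z A_R\phi \geq v_0 w(\Omega) \frac{\vol(Z)}{V} - C e^{-R/2} \sqrt{V v_0 w(\Omega)}.
\]
Combining the two inequalities, we obtain
\begin{equation} \label{eq:volume}
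    \frac{\vol(Z)}{V} \leq \frac{w \langle \sigma_R \rangle}{w(\Omega)} + C e^{-R/2} \sqrt{\frac{V}{v_0 w(\Omega)}}.
\end{equation}

Any positive weight is \(\gg 1\), because stabilizers have bounded order. By Lemma~\ref{lem:hyperbolic}(1), we can therefore fix \(R \ll \log(2d)\), independent of \(\Omega\), for which the last term of \eqref{eq:volume} is at most \(1/4\). Put \(\eta \coloneqq \langle \sigma_R \rangle\). By Lemma~\ref{lem:shadow}, \(\eta \ll d^{-1/2+\varepsilon}\), so we may assume that \(\eta < 1/13\).

Let \(\Omega_1\) and \(\Omega_2\) be disjoint invariant unions of chambers. For at least one of them \(\vol(Z) \geq V/2\). So \eqref{eq:volume} implies
\begin{equation} \label{eq:partition}
    \min(w(\Omega_1),w(\Omega_2)) \leq 4\eta w.
\end{equation}

The elements of \(\cG\) lying on walls have weight at most \(\eta w\). The others are distributed among finitely many orbits of chambers. Suppose that each of these orbits has weight at most \(4\eta w\). Adding one orbit at a time, we reach a union \(\Omega_1\) with \(4\eta w < w(\Omega_1) \leq 8\eta w\). The remaining chambers have weight at least \((1 - 9\eta)w > 4\eta w\), which contradicts \eqref{eq:partition}.

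Hence some orbit has weight larger than \(4\eta w\). By \eqref{eq:partition}, all other orbits together have weight at most \(4\eta w\). The union \(\Omega\) of the chambers in this orbit satisfies \(w(\cG \setminus \Omega) \leq 5\eta w\).
\end{proof}

\begin{theorem} \label{thm:main}
Let \(T\) be the transcendental lattice of a period with \(\rho \geq 13\), or more generally of a period satisfying \eqref{eq:hypothesis}. Suppose that \(d = |{\det(T)}|\) exceeds a suitable absolute constant.
\begin{enumerate}
    \item We have \(|{\Cub(T)}| \gg d^{1/(\rho-1) - \varepsilon}\). If \(d\) is prime, then \(|{\Cub(T)}| \asymp d^{(\rho-2)/2}\).
    \item There is a cubic fourfold \(X \in \Cub(T)\) with
    \[
        |{\Cub(T)} \setminus \Fano(X)| \ll d^{-1/2+\varepsilon} \, |{\Cub(T)}|.
    \]
\end{enumerate}
\end{theorem}
\begin{proof}
Take \(\Omega\) as in Proposition~\ref{prop:chamber}. Let \(\cG'\) be the set of \(g \in \cG \cap \Omega\) such that \(\nu_k(g) = 0\) for \(|k| \leq 2\). By Lemma~\ref{lem:average} and Proposition~\ref{prop:chamber},
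\[
    w(\cG \setminus \cG') \ll d^{-1/2+\varepsilon} w.
\]
In particular, \(w(\cG') \geq w/2\) for large \(d\). By Lemma~\ref{lem:dictionary}, all \(g \in \cG'\) are Plücker classes, and the varieties \(F(X_g)\) are isomorphic to each other. Let \(X\) be one of these cubics \(X_g\).

By Lemmas~\ref{lem:dictionary}(2) and \ref{lem:discriminant}(3),
\[
    |{\Cub(T)}| \geq |{\Fano(X)}| \geq \frac{|\cG'/\Gamma_0|}{66} \gg w.
\]
By Lemma~\ref{lem:gluing}(1) and the bound on the order of stabilizers,
\[
    |{\Cub(T)}| \leq |\cG/\Gamma_0| \ll w, \qquad
    |{\Cub(T)} \setminus \Fano(X)| \leq |(\cG \setminus \cG')/\Gamma_0| \ll d^{-1/2+\varepsilon} w.
\]
So \(|{\Cub(T)}| \asymp w\). This gives (2), and (1) follows from Lemma~\ref{lem:weight}.
\end{proof}

After enlarging the constant to cover small \(d\), we obtain \eqref{eq:intro}.

\begin{corollary} \label{cor:rank21}
For every large prime \(d \equiv 3 \bmod 4\) there is a smooth cubic fourfold \(X\) with \(\rho = 21\), \(\det(T_X) = d\) and \(|{\Fano(X)}| \asymp d^{19/2}\).
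\end{corollary}
\begin{proof}
By (N2), the lattice with Gram matrix \(\left(\begin{smallmatrix} 2 & 1 \\ 1 & (d+1)/2 \end{smallmatrix}\right)\) embeds primitively into \(\bU^2 \oplus \bE_8^2 \subset \Lambda_0\). Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
For \(\rho \geq 13\), the members of \(\Cub(T_X)\) have birational varieties of lines by Lemma~\ref{lem:gluing}(1) and the Torelli theorem~\cite{Markman}. By \cite[Thm.~11]{Report}, they are exactly the Fourier--Mukai partners of \(X\). Theorem~\ref{thm:main} says that, for large \(d\), almost all of these partners give one and the same birational model.
\end{remark}

\subsection{Intermediate ranks} \label{sec:intermediate}

\begin{theorem} \label{thm:unbounded}
For each \(\rho \in \{3,\ldots,21\}\), the Fano number is unbounded on smooth cubic fourfolds of rank \(\rho\).
\end{theorem}
\begin{proof}
Suppose first that \(3 \leq \rho \leq 11\). Let \(p \equiv 3 \bmod 4\) be a prime. The positive definite lattices of rank \(2\) and determinant \(p\) form one genus. It contains at least half as many classes as the class group of \(\IQ(\sqrt{-p})\), so their number tends to infinity with \(p\). Let \(B\) be one of them. By (N2), we can embed \(B(-3) \oplus [-6]^{\rho-3}\) primitively into \(\bU^2 \oplus \bE_8^2 \subset \Lambda_0\). Hence there is a period with
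\[
    N = \IZ g_0 \oplus B(-3) \oplus [-6]^{\rho-3}.
\]
All squares in \(N\) are divisible by \(3\), so there are no walls. By Lemma~\ref{lem:dictionary}, all elements of \(\cG\) are Plücker classes and \(|{\Fano(X_{g_0})}| = |\cG/\Gamma|\).

Let \(B'\) be in the genus of \(B\). By (N1), \([2] \oplus B(-1) \cong [2] \oplus B'(-1)\). So the lattice \(L \coloneqq \IZ g_0 \oplus B(-3)\) can also be written as \(\IZ g \oplus B'(-3)\), with \(g \in \cC\) and \(g^2 = 6\). Both \(g/2\) and \(g_0/2\) represent the only element of order \(2\) in \(L^\sharp\), so \(g \in \cG\) by Lemma~\ref{lem:discriminant}(2). We have \(K_g \cong B'(3) \oplus [6]^{\rho-3}\). This lattice determines \(B'\), because a definite lattice decomposes uniquely into indecomposable ones. Therefore different classes \(B'\) give different \(\Gamma\)-orbits.

For the remaining ranks, let \(a\) be a large integer and put
\[
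    T \coloneqq \begin{cases}
        \bU \oplus [2a] \oplus [-2]^8 & \text{if } \rho = 12, \\
        [2a]^2 \oplus [-2]^{21-\rho} & \text{if } \rho \geq 13.
    \end{cases}
\]
By (N2), applied to the complement of \(\bU\) in the first case, \(T\) embeds primitively into \(\bU^2 \oplus \bE_8^2\). It satisfies \eqref{eq:hypothesis}, so we conclude by Theorem~\ref{thm:main}.
\end{proof}

In rank \(12\), Fourier--Mukai partners can have many pairwise non-birational varieties of lines by \cite[Prop.~12]{Report}. The following proposition shows in addition that no variety of lines need account for a substantial share of \(\Cub(T)\). The spinor norm argument is a special case of the theory of Miranda and Morrison~\cite{MM}.

\begin{proposition} \label{prop:rank12}
For every \(k \geq 1\) there is a period with \(\rho = 12\) such that \(\Cub(T) \neq \emptyset\) and
\[
    |{\Fano(X)}| \ll 2^{-k} \, |{\Cub(T)}| \quad \text{for all } X \in \Cub(T).
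\]
\end{proposition}
\begin{proof}
Let \(m\) be a product of \(k\) distinct primes congruent to \(1\) modulo \(12\). Then \(m = a^2 + b^2\) with \(a,b\) coprime, and \(\bA_2\) has a primitive vector of square \(-2m\). The map \(x \mapsto (ax,bx)\) embeds \(\bE_8(m)\) primitively into \(\bE_8^2\). Taking also a primitive vector of square \(2m\) in each copy of \(\bU\), we get a primitive sublattice
\[
    T \coloneqq [2m]^2 \oplus \bE_8(m) \oplus [-2m] \subset \Lambda_0
\]
with orthogonal complement \(L \coloneqq [-2m]^2 \oplus \bE_8(m) \oplus [-6m]\). Choose a period with transcendental lattice \(T\). Since \(3 \nmid \det(T)\), the complement of any primitive embedding of \(T\) into \(\Lambda_0\) has discriminant form \(T^\sharp(-1) \oplus \Lambda_0^\sharp\). So it lies in the genus of \(L\). Let \(h\) be the number of classes in this genus.

Each lattice \(L'\) in the genus can be glued to \(T\) along \(T^\sharp\) in \(|{\OO(T^\sharp)}|\) ways, and the result is isometric to \(\Lambda_0\) by (N1). All squares in \(L'\) are divisible by \(m\), so by (F3) each gluing defines a member of \(\Cub(T)\). The only Hodge isometries of \(T\) are \(\pm 1\). Hence two gluings define isomorphic cubics only if they use the same \(L'\) and differ by \(\OO(L')\). It follows that
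\begin{equation} \label{eq:lower}
    |{\Cub(T)}| \gg h \, |{\OO(T^\sharp)}|.
\end{equation}

Now fix \(X \in \Cub(T)\) and consider the period of \(F(X)\). For \(g \in \cG\), the lattice \(K_g(-1)\) lies in the genus of \(L\). It determines the pair \((N,g)\) up to isometry, because the two overlattices of index \(3\) of \(\IZ g \oplus K_g(-1)\) differ by a sign change on \(K_g\). So \(\cG\) has at most \(h\) orbits under \(\OO^+(N)\). If \(I\) denotes the image of \(\OO(N)\) in \(\OO(N^\sharp)\), then
\begin{equation} \label{eq:upper}
    |{\Fano(X)}| \leq |\cG/\Gamma_0| \leq h \, |I|.
\end{equation}

It remains to bound \(|I|\). For odd \(p\), the group \(\OO(N \otimes \IZ_p)\) is generated by reflections \cite[92:4]{OMeara}. Consequently, the spinor norm of an isometry of \(N\) lies in the subgroup of \(\IQ^\times/(\IQ^\times)^2\) generated by \(-1\), \(2\) and the primes dividing \(m\). The isometries with determinant \(1\) and trivial spinor norm thus form a subgroup \(O' \subset \OO(N)\) of index at most \(2^{k+3}\).

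Let \(p \mid m\). Then \(N \otimes \IZ_p\) is the sum of a unimodular lattice of rank \(1\) and a unimodular lattice of rank \(11\) scaled by \(p\). There are two kinds of reflections in primitive vectors \(v\). If \(v^2\) is a unit, its square class does not depend on \(v\), and the reflection acts trivially on the \(p\)-part \(N_p^\sharp \cong \IF_p^{11}\). Otherwise \(v^2\) has valuation \(1\), and the reflection induces a reflection of \(N_p^\sharp\) with spinor norm \(v^2/p\).

Write an element of \(O'\) as a product of such reflections. Its spinor norm has even valuation and its determinant is \(1\), so each kind occurs an even number of times. Its image in \(\OO(N_p^\sharp)\) therefore has determinant \(1\) and trivial spinor norm. These two conditions define a subgroup of index \(4\). As the \(2\)-part of \(N^\sharp\) has order \(16\), we conclude that
\[
    |I| \ll 2^{k+3} \cdot 4^{-k} \, |{\OO(T^\sharp)}|.
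\]
Together with \eqref{eq:lower} and \eqref{eq:upper}, this proves the proposition.
\end{proof}

\end{document}
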